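# Existence, completeness and Weyl laws for modified electromagnetic transmission eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modified electromagnetic transmission eigenvalues are target signatures that can be measured at a single frequency. Cogar and Monk proved that they are discrete when the tuning parameter $\gamma$ differs from one, and that they exist when, in addition, the permittivity is real. We treat every $\gamma>0$, every wave number, and every bounded absorbing permittivity on a Lipschitz domain. We prove that infinitely many eigenvalues always exist and obey a Weyl law with a remainder of surface order. A second branch, tending to $-\infty$, occurs exactly when $\gamma>1$, and we find its asymptotics. For $\gamma\ne1$ the generalized eigenfunctions are complete. For $\gamma=1$ we determine exactly where the Fredholm property fails.

**Key words.** inverse scattering, modified transmission eigenvalues, Maxwell's equations, absorbing media, Weyl law

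**AMS subject classifications.** 35P10, 35P20, 35P25, 35Q61

## 1. Introduction

Comparing measured scattering data with the data of an artificial medium leads to eigenvalue problems whose spectra can reveal changes in a material. The Stekloff eigenvalues of [7, 8] and the acoustic modified transmission eigenvalues of [11] arise in this way. Unlike standard transmission eigenvalues, they can be detected at a fixed frequency and in the presence of absorption. Absorption destroys self-adjointness, however, so it is not clear that there are any eigenvalues to detect.

We study the electromagnetic problem of Cogar and Monk [12], which asks for $\eta\in\mathbb C$ and a nontrivial solution of

$$\operatorname{curl}\operatorname{curl}w-k^2\epsilon w=0\ \text{ in }B,\tag{1.1a}$$
$$\operatorname{curl}\gamma^{-1}\operatorname{curl}v-k^2\eta v+k^2\nabla p=0\ \text{ in }B,\tag{1.1b}$$
$$\operatorname{div}v=0\ \text{ in }B,\qquad \nu\cdot v=0\ \text{ on }\partial B,\tag{1.1c}$$
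$$\nu\times(w-v)=0,\qquad \nu\times(\operatorname{curl}w-\gamma^{-1}\operatorname{curl}v)=0\ \text{ on }\partial B.\tag{1.1d}$$

They assume that $\gamma\neq1$, that $\epsilon$ is scalar and piecewise Lipschitz, and that $k^2$ is not an interior Maxwell eigenvalue. They prove the Fredholm property and discreteness, and they obtain infinitely many eigenvalues when $\epsilon$ is real. Existence for complex, nonsmooth $\epsilon$ is left there as an open problem.

The closest later results that we know concern other problems. Halla [19] analyzed self-adjoint electromagnetic Stekloff eigenvalues. Cogar [10] obtained existence in absorbing media after inserting a smoothing operator into the Stekloff boundary condition. Fornerod and Nguyen [17] proved completeness and an upper counting bound for standard Maxwell transmission eigenvalues under regularity assumptions.

We answer the existence question for (1.1) itself and remove the three assumptions above. Let $N_+(r)$ and $N_-(r)$ count the large eigenvalues of modulus at most $r$ in the right and left half-planes. We show that

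$$N_+(r)=\frac{|B|}{3\pi^2}(k^2\gamma r)^{3/2}+O(r)\qquad\text{for every }\gamma>0,\tag{1.2}$$
$$N_-(r)=\frac{k^2\gamma\,|\partial B|}{4\pi(\gamma^2-1)}\,r+o(r)\quad\text{for }\gamma>1,\qquad N_-(r)=O(1)\quad\text{for }\gamma\le1.\tag{1.3}$$

For $\gamma>1$ both $N_+$ and $N_++N_-$ therefore satisfy (1.2), and the remainder cannot be $o(r)$ for both. The full statement, which includes completeness and the essential spectrum for $\gamma=1$, is Theorem 2.1.

Several of our tools have a history. As in [12], the indefinite case uses $\mathcal T$-coercivity [9]. We compare (1.1) with a self-adjoint problem, in the spirit of Markus and Matsaev [22], by an operator version of Kahan's inequality [20]. For $\gamma=1$ that problem is an analogue of the Krein Laplacian [2]; see [4] for a related link with the buckling problem. The Weyl law for the Maxwell cavity is due to Birman and Solomyak [6] on Lipschitz domains, and to Safarov [24] with sharp remainder on smooth domains. We prove the counting estimate that we need directly, from a Berezin–Li–Yau argument [21] and the determinant of a unitary monodromy. A different monodromy, due to Tang and Wang, gives Baur's exact Weyl formula in the plane [5].

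The paper is organized as follows. Section 2 states the main theorem and collects estimates for vector fields. Section 3 gives a variational formulation and establishes the Fredholm property. Section 4 counts the eigenvalues of the self-adjoint problem, and Section 5 derives completeness and (1.2)–(1.3). Section 6 identifies the essential spectrum, and Section 7 lists some remaining questions. An appendix constructs the test fields used in Section 4.

## 2. The eigenvalue problem

Throughout, $B\subset\mathbb R^3$ is a bounded Lipschitz domain with connected complement, and $k,\gamma>0$. We assume only that $\epsilon\in L^\infty(B;\mathbb C^{3\times3})$ and that its Hermitian real and imaginary parts satisfy
$$\operatorname{Re}\epsilon\ge\epsilon_*>0,\qquad\operatorname{Im}\epsilon\ge0 .$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(B)^3$, and $\|\cdot\|_{\rm curl}$ and $\|\cdot\|_{\partial B}$ for the norms of $H(\operatorname{curl})$ and $L^2(\partial B)$. We let $d(x)=\operatorname{dist}(x,\partial B)$. The orthogonal projection onto a subspace $M$ is $P_M$, singular values are denoted by $s_j$, and $S_p$ is the Schatten class. We set
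$$H=\{v\in L^2:\operatorname{div}v=0,\ \nu\cdot v=0\},\qquad P=P_H,\qquad V=H\cap H(\operatorname{curl}),$$
$$X=\{e\in H_0(\operatorname{curl}):\operatorname{div}e=0\}.$$

By a solution of (1.1) we mean $(w,v,p)\in L^2\times H\times H^1(B)$ satisfying (1.1a,b) in distributions, with
$$w-v\in H_0(\operatorname{curl}),\qquad e:=\gamma^{-1}\operatorname{curl}v-\operatorname{curl}w\in H_0(\operatorname{curl}).\tag{2.1}$$
For $\gamma\ne1$ this forces $w,v\in H(\operatorname{curl})$, so it is the definition of [12]. We define an operator $T$ in $H$ whose domain consists of those $v$ for which some $w\in L^2$ satisfies (1.1a) and (2.1), and we put
$$Tv=\gamma^{-1}P\operatorname{curl}\operatorname{curl}v=\operatorname{curl}e+k^2P\epsilon w .$$
Then (1.1) has a solution with $v\neq0$ exactly when $k^2\eta$ is an eigenvalue of $T$. Multiplicities and generalized eigenfunctions always refer to $T$. A solution with $v=0$ gives a compactly supported Maxwell field $w$. Unique continuation excludes such fields in the setting of [12]. For rougher $\epsilon$ we disregard them, since they do not depend on $\eta$.

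To describe the case $\gamma=1$ we need the spaces of harmonic fields
$$\mathcal K=\{g\in L^2:\operatorname{div}g=0,\ \operatorname{curl}\operatorname{curl}g=0\},\qquad K=\mathcal K\cap H .$$
For $g\in L^2$ let $\epsilon_{\rm eff}\,g=\epsilon(g+\nabla\varphi)$, where $\varphi\in H^1_0(B)$ solves $\operatorname{div}\epsilon(g+\nabla\varphi)=0$. If $\gamma=1$, let $\Sigma$ be the set of $\eta$ for which $P_K\epsilon_{\rm eff}-\eta$ is not Fredholm on $K$. If $\gamma\ne1$, let $\Sigma=\emptyset$.

**Theorem 2.1.** *The following hold for all $k,\gamma>0$.*

1. *The operator $T-k^2\eta$ is Fredholm if and only if $\eta\notin\Sigma$. In the unbounded component of $\mathbb C\setminus\Sigma$ it is invertible except at a discrete set of eigenvalues of finite algebraic multiplicity. Every eigenvalue has $\operatorname{Im}\eta\ge0$.*
2. *Fix a large $r_0$ that is not the modulus of an eigenvalue. Let $N_+(r)$ and $N_-(r)$ count, with algebraic multiplicity, the eigenvalues with $r_0<|\eta|\le r$ and $\operatorname{Re}\eta>0$, respectively $\operatorname{Re}\eta\le0$. Then (1.2) and (1.3) hold, and $\operatorname{Im}\eta=o(|\eta|)$ along the eigenvalues.*
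3. *If $\gamma\ne1$, the generalized eigenfunctions span a dense subspace of $H$. If $\gamma=1$, those with $|\eta|>r_0$ span a dense subspace of the Riesz spectral subspace of $T$ for $\{|\lambda|>k^2r_0\}$.*
4. *If $\gamma=1$, then $\Sigma$ is compact and nonempty. If moreover $\operatorname{ess\,sup}_{d<h}|\epsilon-\epsilon_0I|\to0$ as $h\to0$ for a scalar $\epsilon_0\in C(\overline B)$, then $\Sigma=\epsilon_0(\partial B)$.*

We use the following known facts.

**(F1)** [1, 23] There is an orthogonal decomposition $L^2=N\oplus Y\oplus Z$, where
$$N=\nabla H_0^1(B),\qquad Y=\{g:\operatorname{curl}g=0,\ \operatorname{div}g=0\},\qquad Z=\operatorname{curl}H_0(\operatorname{curl}).$$
We put $\Pi=P_Y$. We have $H=Y_0\oplus Z$, where $Y_0=Y\cap H$ is finite-dimensional. The map $\operatorname{curl}:X\to Z$ is an isomorphism, and $\operatorname{curl}:V\to Y\oplus Z$ is onto with kernel $Y_0$. Both $V$ and $X$ embed compactly in $L^2$. The space $\mathcal D$ of divergence-free fields in $C_c^\infty(B)^3$ is dense in $H$.

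**(F2)** [15, Theorem 1.1] For $m=0,1$, every $g\in Z\cap H_0^m$ equals $\operatorname{curl}\zeta$ with $\zeta\in H_0^{m+1}$ depending linearly and boundedly on $g$. In particular, each $e\in X$ has a companion $\zeta_e\in H_0^1$ with $e-\zeta_e\in N$ and $\|\zeta_e\|_{H^1}\lesssim\|\operatorname{curl}e\|$.

**(F3)** [18, §1.4.4] If $g$ is supported in $\overline B$, then $\|d^{-s}g\|\lesssim\|g\|_{H^s(\mathbb R^3)}$ for $s=\frac14$ and $s=1$.

**(F4)** [13, 14] Suppose that $g\in H(\operatorname{curl})\cap H(\operatorname{div})$ and that $\nu\cdot g$ or $\nu\times g$ lies in $L^2(\partial B)$. Then both do, and
$$\|g\|_{\partial B}\lesssim\|g\|_{\rm curl}+\|\operatorname{div}g\|+\|\nu\cdot g\|_{\partial B}.$$
Moreover $g$ is a limit in $H(\operatorname{curl})\cap H(\operatorname{div})$ of fields in $C^\infty(\overline B)^3$ whose traces converge in $L^2(\partial B)$.

Our first lemma says that harmonic fields have only a two-dimensional supply of degrees of freedom. Let $\mathcal U=\{g\in L^2:\Delta^2g=\Delta g\}$. This space contains the harmonic fields and the solutions of $\Delta g=g$.

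**Lemma 2.2.** *For $0<\sigma\le1$, the map $g\mapsto d^\sigma g$ from $\mathcal U$ to $L^2$ has $s_j\lesssim j^{-\sigma/2}$.*

*Proof.* A Whitney decomposition of $B$ has $O(\ell^{-2})$ cubes of each dyadic side $\ell$. Fix $0<h<1$. Divide each cube $Q$ with $\ell\ge h$ into $m^3$ equal cubes, where $m=\lceil(\ell/h)^{1/2}\rceil$, and require $g$ to be orthogonal to the affine functions on each of them. The number of conditions is $\lesssim\sum_{\ell\ge h}\ell^{-2}(\ell/h)^{3/2}\lesssim h^{-2}$. The Poincaré inequality and interior regularity give
$$\|g\|_{L^2(Q)}\lesssim(\ell/m)^2\|\nabla^2g\|_{L^2(Q)}\lesssim(h/\ell)\|g\|_{L^2(Q^*)},$$
where $Q^*$ is a slight enlargement of $Q$. On the other cubes $d\lesssim h$. Hence $\|d^\sigma g\|\lesssim h^\sigma\|g\|$ on a subspace of codimension $O(h^{-2})$. ∎

If $M\subset\mathcal U$ is a closed subspace, then writing $P_M\zeta=(dP_M)^*(\zeta/d)$ and using (F3) gives
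$$s_j(P_M:H_0^1\to L^2)\lesssim j^{-1/2}.\tag{2.2}$$
For $v\in V$, write $P_Zv=\operatorname{curl}\zeta$ as in (F2). Then $\|P_Zv\|^2=(\operatorname{curl}v,\zeta)$, so (F3) gives
$$\|v-P_{Y_0}v\|\lesssim\|d\operatorname{curl}v\|.\tag{2.3}$$

**Lemma 2.3.** *Every $g\in V\cup X$ satisfies $\|g\|_{\partial B}^2\lesssim\|g\|\,\|g\|_{\rm curl}$. For $f\in V$, $e\in X$ and $0<h\le1$,*
$$\|d^{-1/4}f\|\lesssim h^{-1/4}(\|f\|+h\|\operatorname{curl}f\|),\qquad\|d^{-1/4}\Pi e\|\lesssim h^{-1/4}(\|e\|+h\|\operatorname{curl}e\|).$$

*Proof.* Choose a smooth field $m$ with $m\cdot\nu\ge c>0$ almost everywhere. For smooth real $g$,
$$\big|\operatorname{div}\big(\tfrac12|g|^2m-(m\cdot g)g\big)\big|\lesssim|g|\,(|g|+|\operatorname{curl}g|+|\operatorname{div}g|).$$
Integrate, and pass to the limit by (F4). The boundary integrand is $\frac12|g|^2m\cdot\nu$ for $g\in V$ and its negative for $g\in X$. This proves the first claim.

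Now let $g\in H(\operatorname{curl})$ be divergence free with trace in $L^2(\partial B)$, and extend it by zero. Let $g_t=\phi(tD)g$ be its Littlewood–Paley piece at frequency $1/t\ge1$. We can write $\phi(tD)g_t=\operatorname{curl}z+\nabla z'$, where $z,z'$ have $L^2$ norms $\lesssim t\|g_t\|$ and $H^1$ norms $\lesssim\|g_t\|$. Pair this with $g$, integrate by parts, and use $\|z\|^2_{\partial B}\lesssim\|z\|\|z\|_{H^1}$. We obtain $\|g_t\|\lesssim t\|\operatorname{curl}g\|+t^{1/2}\|g\|_{\partial B}$. Summing over dyadic $t\le h$ gives
$$\|g\|_{H^{1/4}(\mathbb R^3)}\lesssim h^{-1/4}\big(\|g\|+h\|\operatorname{curl}g\|+h^{1/2}\|g\|_{\partial B}\big).$$
Apply this, (F3) and the first claim to $g=f$ and to $g=\Pi e$. In the second case $e-\Pi e\in Z$, so $\nu\cdot\Pi e=\nu\cdot e$, and (F4) gives $\|\Pi e\|_{\partial B}\lesssim\|e\|+\|e\|_{\partial B}$. ∎

## 3. The modified interior transmission problem

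We first eliminate $w$. If $\gamma\ne1$, let $D=V$. If $\gamma=1$, let $D$ be the set of $v\in H$ such that $\operatorname{curl}\operatorname{curl}(v+u)=0$ for some $u\in H_0(\operatorname{curl})$. In either case each $v\in D$ determines a unique $u_v\in X$ with
$$Jv:=v+u_v\in\mathcal K .$$
For $v\in V$ we have $\operatorname{curl}u_v=-(I-\Pi)\operatorname{curl}v$ and $\operatorname{curl}Jv=\Pi\operatorname{curl}v$. We define the Hermitian form
$$q(v,v')=(\operatorname{curl}u_v,\operatorname{curl}u_{v'})+(\gamma^{-1}-1)(\operatorname{curl}v,\operatorname{curl}v'),$$
where the last term is omitted if $\gamma=1$. On $V$ it equals $((\gamma^{-1}-\Pi)\operatorname{curl}v,\operatorname{curl}v')$.

We give $D$ the norm $\|\cdot\|_{\rm curl}$ if $\gamma\ne1$, and the norm $(\|v\|^2+q(v,v))^{1/2}$ if $\gamma=1$. It is complete by (F1). Note that $P\mathcal K\subset K$ and that $Jv=v$ for $v\in K\cap D$. Since $v=PJv-Pu_v$, we have $D=V+K$ when $\gamma=1$.

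We shall also need the description
$$K^\perp:=H\ominus K=\operatorname{curl}(X\cap Z)=\operatorname{curl}\operatorname{curl}H_0^2 .\tag{3.1}$$
Indeed, the zero extension of $e\in X\cap Z$ is divergence free with curl in $L^2$. Hence $e\in H_0^1$, and (F2) gives $e=\operatorname{curl}\zeta$ with $\zeta\in H_0^2$ depending boundedly on $\operatorname{curl}e$. So the last two spaces coincide and are closed. Their orthogonal complement in $H$ is $K$, by density of $C_c^\infty$ in $H^2_0$.

We put $P_0=P_K$ if $\gamma=1$ and $P_0=0$ otherwise, and we set $J_1=J-P_0$.

**Lemma 3.1.**

(a) *The map $J_1:D\to L^2$ has $s_j\lesssim j^{-1/2}$.*

(b) *For $v\in V$ we have $\|Jv\|^2\lesssim\|v\|\,\|v\|_{\rm curl}$.*

(c) *If $\gamma=1$, then $q$ is an equivalent inner product on $D^\perp=D\cap K^\perp$, and the embedding $\iota:D^\perp\to H$ has $s_j\lesssim j^{-1/3}$.*

*Proof.* Write $\zeta=\zeta_{u_v}$. Since $P\mathcal K\subset\mathcal K$ and $N\perp\mathcal K$, we have $Jv=P_{\mathcal K}(v+u_v)=P_Kv+P_{\mathcal K}\zeta$. For $\gamma=1$, part (a) now follows from (2.2). For $\gamma\ne1$, the same bound controls $(I-P)Jv$. The remaining part $PJv$ lies in $V$ and has the harmonic curl $\Pi\operatorname{curl}v$, so (2.3) and Lemma 2.2 apply to it.

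For (b), solve $\operatorname{curl}\operatorname{curl}z=Jv$ with $z\in X$, and put $b=\operatorname{curl}z\in V\cap Z$. Since $\operatorname{curl}Jv\perp Z$ and $u_v\in H_0(\operatorname{curl})$,
$$\|Jv\|^2=(Jv,\operatorname{curl}b)-(\operatorname{curl}Jv,b)=(v,\operatorname{curl}b)-(\operatorname{curl}v,b).$$
This is a boundary integral, bounded by $\|v\|_{\partial B}\|b\|_{\partial B}\lesssim\|v\|_{\partial B}\|Jv\|$. Now use Lemma 2.3.

Finally, $v=-P_{K^\perp}\zeta$ for $v\in D^\perp$. So $\iota$ factors through the embedding $H_0^1\subset L^2$, which gives (c). ∎

Next, consider for $g\in L^2$ the problem of finding $y\in H_0(\operatorname{curl})$ with
$$\operatorname{curl}\operatorname{curl}y-k^2\epsilon y=k^2\epsilon g.\tag{3.2}$$
It is Fredholm of index zero, as one sees by splitting $H_0(\operatorname{curl})=X\oplus N$. Let $\mathcal N$ be its kernel and let $\Psi=\epsilon\mathcal N$. Taking imaginary parts shows that $(\operatorname{Im}\epsilon)\phi=0$ for $\phi\in\mathcal N$. Hence $\epsilon^*\phi=\epsilon\phi$, and $\mathcal N$ is also the kernel of the adjoint problem. Thus (3.2) is solvable exactly when $g\perp\Psi$.

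Choose a bounded solution operator $g\mapsto\mathcal Yg$ on $\Psi^\perp$, extend it by zero on $\Psi$, and set $E=k^2\epsilon(I+\mathcal Y)$. The $X$-component of $\mathcal Yg$ depends compactly on $g$ in $L^2$. Testing (3.2) with $N$ therefore shows that
$$E-k^2\epsilon_{\rm eff}\ \text{ is compact on }L^2.\tag{3.3}$$
We define
$$t(v,v')=q(v,v')+(EJv,Jv'),\qquad D'=\{v\in D:Jv\perp\Psi\}.$$
The space $D'$ has finite codimension in $D$. It is dense in $H$, because $J$ vanishes on $\mathcal D$.

**Proposition 3.2.** *We have $Tv=f$ if and only if $v\in D'$ and, for some $\psi\in\Psi$,*
$$t(v,v')+(\psi,Jv')=(f,v')\qquad\forall v'\in D.\tag{3.4}$$
*Equivalently, $T$ is the operator of the form $t$ on $D'$. Moreover $\operatorname{Im}(Tv,v)\ge0$.*

*Proof.* Suppose that $w$ satisfies (1.1a) and $w-v\in H_0(\operatorname{curl})$. Since $\operatorname{div}\epsilon w=0$, we can solve $\operatorname{curl}\operatorname{curl}y=k^2\epsilon w$ in $X$. This shows that $v\in D$ also when $\gamma=1$. Now let $y=w-Jv$. It solves (3.2) with $g=Jv$. Hence $v\in D'$ and $k^2\epsilon w=EJv+\psi$ with $\psi\in\Psi$. Conversely, each $v\in D'$ and $\psi\in\Psi$ come from such a $w$.

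For these fields $e=(\gamma^{-1}-1)\operatorname{curl}v-\operatorname{curl}(u_v+y)\in L^2$. For $v'\in V$ we have $\operatorname{curl}(v'+u_{v'})\perp Z$ and $k^2(\epsilon w,u_{v'})=(\operatorname{curl}y,\operatorname{curl}u_{v'})$. Therefore
$$q(v,v')+k^2(\epsilon w,Jv')=(e,\operatorname{curl}v')+k^2(\epsilon w,v').$$
Since $P$ maps $H(\operatorname{curl})$ onto $V$ and preserves the curl, (3.4) holds for all $v'\in V$ exactly when $e\in H_0(\operatorname{curl})$ and $\operatorname{curl}e=f-k^2P\epsilon w$. If $\gamma=1$, then $e\in X\cap Z$, so (3.1) gives (3.4) for $v'\in K$ as well.

The formulation on $D'$ is equivalent by linear algebra. Finally, $(\epsilon w,y)$ is real, so $\operatorname{Im}(Tv,v)=k^2((\operatorname{Im}\epsilon)w,w)\ge0$. ∎

Let $T_0$ be the operator of $q$ on $D$. The same calculation without the term $\epsilon w$ shows that
$$T_0v=f\iff e=(\gamma^{-1}-1)\operatorname{curl}v-\operatorname{curl}u_v\in H_0(\operatorname{curl})\ \text{ and }\ \operatorname{curl}e=f.\tag{3.5}$$
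Let $T_*$ be the operator of $t_*(v,v')=q(v,v')+(EP_0v,P_0v')$ on $D$. Thus $T_*=T_0$ for $\gamma\ne1$. For $\gamma=1$ it is the orthogonal sum of the bounded operator $P_KE|_K$ and of $T_0|_{K^\perp}$, which is positive with compact resolvent by Lemma 3.1(c). We write $R(z)=(T-z)^{-1}$ and $R_*(z)=(T_*-z)^{-1}$.

**Proposition 3.3.** *Let $\delta>0$. If $|\operatorname{Im}z|\ge\delta|z|$ and $|z|$ is large, then both resolvents exist and*
$$\|R(z)\|\lesssim|z|^{-1},\qquad\|R(z)-R_*(z)\|_{S_2}\lesssim|z|^{-1}.$$

*Proof.* We first show that $S=R(z)$ and $S=R_*(z)^*$ satisfy
$$\|S\|\lesssim|z|^{-1},\qquad\|J_1S\|_{S_4}\lesssim|z|^{-1/2},\qquad\text{and, if }\gamma=1,\quad\|J_1S\|_{S_2}\lesssim1.\tag{3.6}$$
We give the proof for $R(z)$. The proof for $R_*(z)^*$ is the same, without the constraint.

Suppose that $\gamma\le1$. Then $q\geq0$ is closed. Compactness of $J_1$ gives $|(EJv,Jv)|\le\delta'q(v,v)+C_{\delta'}\|v\|^2$ for every $\delta'>0$. So $t$ is closed and sectorial with arbitrarily small angle. It follows that $\|R(z)\|\lesssim|z|^{-1}$ and $\|R(z)\|_{H\to D}\lesssim|z|^{-1/2}$. Lemma 3.1(a) gives the $S_4$ bound.

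If $\gamma=1$, test (3.4) with $v'\in D^\perp$, for which $Jv'=J_1v'$. As operators from $H$ to $D^\perp$,
$$P_{K^\perp}R=\iota^*(I+zR)-J_1^*EJR+F_1,\qquad\operatorname{rank}F_1\le\dim\Psi .$$
The other three terms are uniformly bounded, hence so is $F_1$. By Lemma 3.1, $P_{K^\perp}R$ is therefore uniformly bounded in $S_4$. Since $J_1R=J_1P_{K^\perp}R$ and $J_1\in S_4$, the $S_2$ bound follows.

Now suppose that $\gamma>1$. The operator $\gamma^{-1}-\Pi$ is invertible, so by (F1) the form $q$ is Fredholm of index zero on $V$. The same is then true of $t-z$ on $D'$, and an a priori estimate suffices. Let $(T-z)v=f$, and put
$$a=\|v\|,\qquad b=\|v\|_{\rm curl},\qquad c=\|f\|+|z|a .$$
The field $\tilde v=v-2PJv$ satisfies
$$q(v,\tilde v)=\gamma^{-1}\|(I-\Pi)\operatorname{curl}v\|^2+(1-\gamma^{-1})\|\Pi\operatorname{curl}v\|^2 .$$
Also $J\tilde v=Jv-2PJv$, so $\|\tilde v\|+\|J\tilde v\|\lesssim(ab)^{1/2}$ by Lemma 3.1(b). A correction from a fixed finite-dimensional space, of $V$-norm $\lesssim\|J\tilde v\|$, moves $\tilde v$ into $D'$. Testing with the corrected field gives
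$$b^2\lesssim c(ab)^{1/2}+b(ab)^{1/2}+a^2 .$$
By Young's inequality, $b\lesssim c^{2/3}a^{1/3}\le|z|^{-1/3}c$ for $|z|\ge1$.

Testing with $v$ and taking imaginary parts gives $|\operatorname{Im}z|\,a\le\|f\|+Cb$. For large $|z|$ we conclude that $c\lesssim\|f\|$. Hence $\|R\|\lesssim|z|^{-1}$ and $\|R\|_{H\to D}\lesssim|z|^{-1/3}$. By Lemma 3.1,
$$s_j(JR)\lesssim\min\big(|z|^{-2/3},\,|z|^{-1/3}j^{-1/2}\big).$$
The fourth powers sum to $O(|z|^{-2})$, which completes the proof of (3.6).

Finally, test (3.4) for $v=Rf$ with $v'=R_*^*g$ and subtract the equation for $v'$. This gives
$$R-R_*=-(J_1R_*^*)^*EJ_1R-(P_0R_*^*)^*EJ_1R-(J_1R_*^*)^*EP_0R+F_2,$$
with $\operatorname{rank}F_2\le\dim\Psi$. By (3.6), the first three terms on the right are $O(|z|^{-1})$ in $S_2$. The identity itself then gives $\|F_2\|\lesssim|z|^{-1}$, and $F_2$ has bounded rank. ∎

In particular $T_0$ is self-adjoint for every $\gamma$, and it has compact resolvent if $\gamma\ne1$.

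*Proof of Theorem 2.1(1).* Fix $z$ as in Proposition 3.3. We have $(T-\lambda)R(z)=I+(z-\lambda)R(z)$, and $R(z)-R_*(z)$ is compact. So $T-\lambda$ is Fredholm exactly when $T_*-\lambda$ is. By (3.3), this means $\lambda\notin k^2\Sigma$. The unbounded component of the complement of $k^2\Sigma$ contains resolvent points, so the analytic Fredholm theorem gives discreteness there. Proposition 3.2 gives the sign of $\operatorname{Im}\eta$. ∎

## 4. The static eigenvalue problem

We now count the eigenvalues of $A_\gamma=\gamma T_0$. For $\gamma\neq1$ its form on $V$ is $((I-\gamma\Pi)\operatorname{curl}v,\operatorname{curl}v')$, and we use this formula to define $A_0$ as well. By (3.5), every $A_\gamma$ acts as $-\Delta$ on $\mathcal D$. Let $n_\gamma(\lambda)$ be the number of its eigenvalues in $(0,\lambda]$, and put
$$W(\lambda)=\frac{|B|}{3\pi^2}\lambda^{3/2},\qquad\mathcal R(\lambda)=n_\gamma(\lambda)-W(\lambda).$$
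The following lemma is proved in the Appendix.

**Lemma 4.1.** *There are $\delta_0,C>0$ such that $\mathcal R((1+\delta)\lambda)\ge\mathcal R(\lambda)-C\lambda$ for all $\lambda\ge1$ and $\delta\in[\delta_0,2\delta_0]$.*

Because of this one-sided estimate, an averaged upper bound is enough to determine $n_\gamma$.

**Theorem 4.2.** *For every $\gamma\ge0$ we have $n_\gamma(\lambda)=W(\lambda)+O(\lambda)$.*

*Proof.* Iterating Lemma 4.1 along a geometric sequence gives $\mathcal R(\lambda)\ge-C(1+\lambda)$.

For the upper bound, first let $0\le\gamma<1$ and write $A=A_\gamma$. Let $V_0$ be the closure of $\mathcal D$ in $V$, and let $F$ be the operator of the form $(\operatorname{curl}v,\operatorname{curl}v')$ on $V_0$. Give $V$ the inner product defined by the form of $A+1$. Let $V_1=V\ominus V_0$, with embedding $\iota_1:V_1\to H$. Then
$$G:=(A+1)^{-1}-(F+1)^{-1}=\iota_1\iota_1^*.$$
For $v\in V_1$, testing with curls of test fields shows that $b=\operatorname{curl}v$ satisfies $\Delta b=b$. Thus $b$ and $v$ lie in $\mathcal U$. Now (2.3) and Lemma 2.2 give $s_j(\iota_1)\lesssim j^{-1/2}$ and $s_j(d^{1/4}\iota_1)\lesssim j^{-5/8}$.

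For $\mu\ge1$ let $P_\mu$ be the spectral projection of $A$ for $[0,\mu]$. Lemma 2.3 with $h=\mu^{-1/2}$ gives $\|d^{-1/4}P_\mu\|\lesssim\mu^{1/8}$. Hence $s_j(P_\mu G)\lesssim\mu^{1/8}j^{-9/8}$. The operator
$$G_\mu:=(A+\mu)^{-1}-(F+\mu)^{-1}=(A+1)(A+\mu)^{-1}\,G\,(F+1)(F+\mu)^{-1}$$
has norm at most $1/\mu$, and the two outer factors are contractions. Therefore
$$\operatorname{tr}(P_\mu G_\mu P_\mu)\lesssim\sum_j\min\big(\mu^{-1},\mu^{1/8}j^{-9/8}\big)\lesssim1.\tag{4.1}$$

Let $f_j$ be orthonormal eigenfunctions spanning $P_\mu H$, with eigenvalues $\lambda_j$, and extend them by zero. Their unitary Fourier transforms are orthogonal to $\xi$. Bessel's inequality thus gives $\sum_j|\hat f_j(\xi)|^2\le2|B|/(2\pi)^3$. Since $\|\operatorname{curl}v\|=\|\nabla v\|$ on $V_0$, the variational principle gives
$$((F+\mu)^{-1}f_j,f_j)\le\int\frac{|\hat f_j(\xi)|^2}{|\xi|^2+\mu}\,d\xi .$$
Together with (4.1), these estimates yield
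$$\sum_j\Big(\frac1{\lambda_j+\mu}-\frac1{2\mu}\Big)\le\frac{2|B|}{(2\pi)^3}\int_{|\xi|^2<\mu}\Big(\frac1{|\xi|^2+\mu}-\frac1{2\mu}\Big)d\xi+C.$$
It follows that $\int_0^\mu\mathcal R(s)(s+\mu)^{-2}ds\le C$.

Take $\mu=(1+2\delta_0)\lambda$. We have $\mathcal R\ge-C\lambda$ on $[0,\mu]$, and $\mathcal R\ge\mathcal R(\lambda)-C\lambda$ on $[(1+\delta_0)\lambda,\mu]$ by Lemma 4.1. Hence $\mathcal R(\lambda)\lesssim\lambda$.

Now let $\gamma\ge1$, and let $v$ lie in the spectral subspace of $A_\gamma$ for $(0,\lambda]$. By (3.5), $A_\gamma v=\operatorname{curl}e$ with $e\in X$. Here $e=(I-\gamma\Pi)\operatorname{curl}v$ if $\gamma>1$, and $e=-\operatorname{curl}u_v$ if $\gamma=1$. In both cases $(A_\gamma v,v)\le\|e\|^2$, so
$$\|\operatorname{curl}e\|^2=\|A_\gamma v\|^2\le\lambda\|e\|^2 .$$
The map $v\mapsto e$ is injective. The operator $\operatorname{curl}\operatorname{curl}$ with form domain $X$ has the same nonzero eigenvalues as $A_0$. The min–max principle therefore gives $n_\gamma(\lambda)\le n_0(\lambda)$, which completes the proof. ∎

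For $\gamma\le1$ the operator $A_\gamma$ is nonnegative. For $\gamma>1$ let $n^-_\gamma(\mu)$ be the number of its eigenvalues in $(-\mu,0)$.

**Theorem 4.3.** *If $\gamma>1$, then $n_\gamma^-(\mu)\sim|\partial B|\,\mu/(4\pi(\gamma^2-1))$ as $\mu\to\infty$.*

*Proof.* Put $\beta=\gamma/(\gamma-1)$, so that $(I-\gamma\Pi)^{-1}=I-\beta\Pi$. By (3.5), the substitution $e=(I-\gamma\Pi)\operatorname{curl}v$ turns $A_\gamma v=-\mu v$ into
$$\operatorname{curl}\operatorname{curl}e=\mu(\beta\Pi-I)e,\qquad e\in X.$$
Its inverse is $v=-\mu^{-1}\operatorname{curl}e$. Let $h=\mu^{-1/2}$. By the min–max principle, $n_\gamma^-(\mu)$ is the largest dimension of a subspace of $X$ on which $\beta\|\Pi e\|^2>\|e\|^2+h^2\|\operatorname{curl}e\|^2$. This is the number of eigenvalues greater than $1/\beta$ of
$$\Theta_h=\Pi F_h\Pi,\qquad F_h=(I+h^2\operatorname{curl}\operatorname{curl})^{-1},$$
where $F_h$ is defined with the form domain $H_0(\operatorname{curl})$.

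We have $0\le\Theta_h\le I$. Since $\Pi e=\Pi\zeta_e$, (2.2) gives $s_j(\Theta_h)\lesssim h^{-2}/j$. Let $\vartheta_j>0$ and $g_j$ be the eigenvalues and orthonormal eigenfunctions of $\Theta_h$. For an integer $m\ge2$ put $\tau_h(x)=\sum_j\vartheta_j^m|g_j(x)|^2$. The $g_j$ are harmonic, so the mean value property gives
$$\tau_h(x)=\sum_{i=1}^3(\Theta_h^m\phi\mathbf e_i,\phi\mathbf e_i)\lesssim d(x)^{-3}.\tag{4.2}$$
Here $\phi\in C_c^\infty(B)$ is any real function of integral one that is radial about $x$. Lemma 2.3 gives $\|1_{\{d<\delta h\}}\Theta_h\|\lesssim\delta^{1/4}$. Consequently
$$h^2\int_{d<\delta h}\tau_h\le h^2\|1_{\{d<\delta h\}}\Theta_h\|_{S_2}^2\lesssim h^2\sum_j\min(\delta^{1/2},h^{-4}j^{-2})\lesssim\delta^{1/4}.\tag{4.3}$$

Let $x_0$ be a point at which $\partial B$ is differentiable. The domains $(B-x_0)/h$ converge locally to a half-space $\Omega$. We claim that the rescaled operators $P_N$, $P_Z$ and $F_h$, extended by zero, converge strongly to their counterparts on $\Omega$. For $\Omega$, the spaces $N$ and $Z$ are the closures of the gradients and curls of test functions.

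Test functions in $\Omega$ are eventually admissible in the rescaled domains, so it remains to identify weak limits. These vanish outside $\Omega$, and there are three cases.

- A weak limit of elements of $N$ is curl free in $\mathbb R^3$. Divergence-free fields in $\Omega$ extend by reflection to divergence-free fields in $\mathbb R^3$, so the limit is orthogonal to them. It therefore lies in $N$.
- The argument for $Z$ is the same, with curl and divergence exchanged.
- A weak limit in $H(\operatorname{curl},\mathbb R^3)$ lies in $H_0(\operatorname{curl},\Omega)$, by translation.

Passing to the limit in the defining variational equations gives weak convergence, and their energy identities give strong convergence. Hence the rescaled $\Pi$ and $\Theta_h^m$ converge strongly as well.

On $\Omega=\{x_3>0\}$ we take the Fourier transform in $(x_1,x_2)$. The fiber of $Y$ at $\xi\in\mathbb R^2$ is spanned by $g_\xi=(i\xi,-|\xi|)e^{-|\xi|x_3}$. With $\sigma=(1+|\xi|^2)^{1/2}$,
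$$F_1g_\xi=g_\xi-(i\xi,-|\xi|^2/\sigma)e^{-\sigma x_3}.$$
Taking the inner product with $g_\xi$ shows that the limit of $\Theta_h$ acts on $Y$ as the multiplier $\vartheta(\xi)=1-|\xi|/\sigma$. By (4.2), $h^3\tau_h(x_0+hx)$ therefore converges to a function $\tau(x_3)$ with $\int_0^\infty\tau=(2\pi)^{-2}\int\vartheta^m d\xi$.

Use a partition of unity and coordinates $(x',\Gamma(x')+ht)$ over a boundary graph $\Gamma$. For almost every $x'$, the limit of $h^3\tau_h$ is $\tau(t/\sqrt{1+|\nabla\Gamma|^2})$. By (4.2), dominated convergence applies for $t\ge\delta$, and (4.3) controls $t<\delta$. Thus
$$h^2\operatorname{tr}\Theta_h^m\to\frac{|\partial B|}{4\pi^2}\int_{\mathbb R^2}\vartheta^m\,d\xi\qquad(m\ge2).$$
These are the moments of the measures $h^2\sum_j\vartheta_j^2\delta_{\vartheta_j}$ on $[0,1]$. So the measures converge weakly, and their limit has no atoms. Finally, $\vartheta(\xi)>1/\beta$ exactly when $|\xi|^2<(\gamma^2-1)^{-1}$. This gives the stated constant. ∎

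## 5. Properties of modified electromagnetic transmission eigenvalues

We now return to $T$. Choose $\rho_0=k^2r_0>\|E\|$ so that the circle $\Gamma=\{|\zeta|=\rho_0\}$ avoids the spectra of $T$ and $T_*$. Enlarging $r_0$ changes what follows only by finite-dimensional spaces. Let $\mathcal Q$ and $\mathcal Q_*$ be the Riesz projections for the exterior of $\Gamma$, and put
$$M(z)=R(z)\mathcal Q,\qquad M_*(z)=R_*(z)\mathcal Q_* .$$
Then $M_*(z)=(T_0-z)^{-1}1_{\{|T_0|>\rho_0\}}$. This operator is normal and satisfies $M_*(z)^*=M_*(\bar z)$. It lies in $S_2$ by Theorems 4.2 and 4.3.

By the resolvent identity and Proposition 3.3, $R-R_*$ is bounded in $S_2$ on $\Gamma$. We also have
$$M(z)=R(z)+\frac1{2\pi i}\oint_\Gamma\frac{R(\zeta)}{\zeta-z}\,d\zeta,$$
and the same formula holds for $M_*$. Therefore
$$\|M(\pm is)-M_*(\pm is)\|_{S_2}\lesssim s^{-1}\qquad\text{for large }s>0.\tag{5.1}$$

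*Proof of Theorem 2.1(3).* We use [16, Corollary XI.6.31], which concerns a densely defined operator with Hilbert–Schmidt resolvent. It states that the generalized eigenvectors are complete if the resolvent is $O(|z|^{-1})$ at infinity along five rays that divide the plane into angles smaller than $\pi/2$. By (5.1) and Proposition 3.3, this applies to $T$ on $\mathcal QH$ with nonreal rays. If $\gamma\neq1$, then $I-\mathcal Q$ has finite rank, so completeness holds in all of $H$. ∎

For $\Omega\subset\mathbb C$, let $\#_T\,\Omega$ and $\#_0\,\Omega$ count the eigenvalues of $T$ and $T_0$ in $\Omega\cap\{|\lambda|>\rho_0\}$. Let $\Omega^\sigma$ be the open $\sigma$-neighborhood of $\Omega$.

**Lemma 5.1.** *If $r$ is large, $\Omega\subset\{|\lambda|\le r\}$ and $0<\sigma\le r$, then*
$$\#_T\,\Omega\le\#_0\,\Omega^\sigma+Cr^2/\sigma^2,\qquad\#_0\,\Omega\le\#_T\,\Omega^\sigma+Cr^2/\sigma^2 .$$

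*Proof.* Let $s=2r$ and $M_\pm=M(\pm is)$. Orthonormalizing the Jordan chains of $T$ gives an orthonormal basis $(\phi_j)$ of $\mathcal QH$. In this basis both $M_\pm$ are triangular, with diagonal entries $\mu_j^\pm=(\lambda_j\mp is)^{-1}$. Put $L_\pm=\sum_j\mu_j^\pm(\cdot,\phi_j)\phi_j$. Then
$$\|M_\pm-L_\pm\|_{S_2}^2=\|M_\pm\|_{S_2}^2-\sum_j|\mu_j^\pm|^2,\qquad\operatorname{tr}M_+M_-=\sum_j\mu_j^+\mu_j^- .$$
Consequently
$$\sum_\pm\|M_\pm-L_\pm\|^2_{S_2}=\|M_+-M_-^*\|_{S_2}^2-\sum_j|\mu_j^+-\overline{\mu_j^-}|^2\lesssim r^{-2},$$
by (5.1). So the normal operators $L_+$ and $M_*(is)$ differ by $O(r^{-1})$ in $S_2$. Take orthonormal eigenbases $(\phi_j)$ and $(\phi'_i)$ of $H$ for these two operators, with eigenvalues $\mu_j$ and $\mu_i'$, zeros included. Then
$$\sum_{i,j}|\mu_j-\mu_i'|^2\,|(\phi_j,\phi_i')|^2\lesssim r^{-2}.$$
If $\lambda\in\Omega$ and $\lambda'\notin\Omega^\sigma$, with $\lambda'=\infty$ allowed, then $|(\lambda-is)^{-1}-(\lambda'-is)^{-1}|\ge\sigma/(12r^2)$. Such pairs therefore carry a total weight $\sum|(\phi_j,\phi_i')|^2\lesssim r^2/\sigma^2$. All row and column sums of the matrix $|(\phi_j,\phi_i')|^2$ equal one, and both inequalities follow. ∎

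*Proof of Theorem 2.1(2).* We work with $\lambda=k^2\eta$ and recall that $T_0=\gamma^{-1}A_\gamma$.

Take $\sigma=\sqrt r$. Apply the first inequality of Lemma 5.1 to $\{\operatorname{Re}\lambda>0,\ |\lambda|\le r\}$, and the second to the interval $(\sigma,r-\sigma)$. By Theorems 4.2 and 4.3, the number of eigenvalues of $T$ in this half-disc is $W(\gamma r)+O(r)$. Replacing $r$ by $k^2r$ gives (1.2).

For $\gamma>1$, argue in the same way in the left half-disc with $\sigma=r^{4/7}$. The positive eigenvalues of $T_0$ below $\sigma$ and the error in Lemma 5.1 both contribute $O(r^{6/7})$. Theorem 4.3 then gives the first part of (1.3). For $\gamma\le1$, the sectoriality of $t$ confines the eigenvalues with $\operatorname{Re}\lambda\le0$ to a bounded set, which gives the second part. Finally, $\operatorname{Im}\eta=o(|\eta|)$ by Proposition 3.3. ∎

## 6. The essential spectrum for $\gamma=1$

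*Proof of Theorem 2.1(4).* Let $\varphi\in C(\overline B)$. We first show that $[P,\varphi]$ and $(I-P_K)\varphi P_K$ are compact. By density we may take $\varphi$ smooth.

For $v\in H$ and $\chi\in H^1(B)$ we have $(\varphi v,\nabla\chi)=-(v\cdot\nabla\varphi,\chi)$. So $(I-P)\varphi P$ is compact, and taking adjoints shows that $[P,\varphi]$ is compact. For $\kappa\in K$ and $g=\operatorname{curl}\operatorname{curl}\zeta\in K^\perp$ as in (3.1),
$$(\varphi\kappa,g)=(\kappa,[\bar\varphi,\operatorname{curl}\operatorname{curl}]\zeta).$$
The commutator has first order and $\|\zeta\|_{H^2}\lesssim\|g\|$. So $P_{K^\perp}\varphi P_K$ is compact too.

Next fix $x_0\in\partial B$. The cone property provides points $y_\delta\notin B$ with $|y_\delta-x_0|\asymp\operatorname{dist}(y_\delta,B)\asymp\delta$. Put
$$w_\delta=\delta^{1/2}\operatorname{curl}\big(\mathbf e_1|x-y_\delta|^{-1}\big)\in\mathcal K,\qquad\kappa_\delta=Pw_\delta\in K\cap V .$$
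As $\delta\to0$, the fields $w_\delta$ stay bounded in $L^2$ and concentrate at $x_0$. Moreover $|\operatorname{curl}w_\delta|\asymp\delta^{1/2}|x-y_\delta|^{-3}$. Let $\chi$ be a cutoff on an interior ball of radius $\asymp\delta$ at distance $\asymp\delta$ from $x_0$, and let $\zeta=\chi\operatorname{curl}w_\delta$. Then
$$(\kappa_\delta,\operatorname{curl}\zeta)=\int\chi|\operatorname{curl}w_\delta|^2\asymp\delta^{-2},\qquad\|\operatorname{curl}\zeta\|\lesssim\delta^{-2}.$$
Thus $\|\kappa_\delta\|\gtrsim1$ and $\kappa_\delta\rightharpoonup0$. Since $[P,\varphi]$ is compact, $(\varphi-\varphi(x_0))\kappa_\delta\to0$ for every $\varphi\in C(\overline B)$. In particular $K$ is infinite-dimensional. Hence $\Sigma$, the essential spectrum of a bounded operator on $K$, is compact and nonempty.

Suppose now that $\epsilon_0$ exists. Multiplication by a bounded function that tends to zero at $\partial B$ is compact on $K$, by interior regularity. Hence $(\epsilon-\epsilon_0)P_K$ and $P_N\epsilon P_K$ are compact, and so is $(\epsilon_{\rm eff}-\epsilon_0)P_K$. The fields $\kappa_\delta$ then show that $\epsilon_0(x_0)\in\Sigma$. If instead $\eta\notin\epsilon_0(\partial B)$, choose $\varphi\in C(\overline B)$ with $\varphi(\epsilon_0-\eta)=1$ near $\partial B$. Then $P_K\varphi|_K$ inverts $P_K\epsilon_{\rm eff}-\eta$ on both sides modulo compact operators. ∎

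**Remark 6.1.** For $\gamma=1$ it is necessary to allow $w,v\in L^2$. The proof above shows that $K\cap V$ contains a sequence $(\kappa_n)$ that is orthonormal in $H(\operatorname{curl})$. By compactness it tends to zero in $L^2$. The triples $(\kappa_n,\kappa_n,0)$ satisfy (1.1c,d), and their residuals in (1.1a,b) tend to zero in $L^2$. So for $\gamma=1$ the Fredholm property in $H(\operatorname{curl})$ established in [12] fails at every $\eta$.

## 7. Conclusion

Modified electromagnetic transmission eigenvalues exist for every medium satisfying the assumptions of Section 2 and for every value of the tuning parameter. Their leading asymptotics depend on $B$, $k$ and $\gamma$ but not on the medium. When $\gamma=1$ and $\epsilon$ is scalar and continuous, the essential spectrum consists of the boundary values of the permittivity.

Some questions remain. For $\gamma=1$ we have not determined the nature of the spectrum in the bounded components of $\mathbb C\setminus\Sigma$, nor whether completeness holds on the bounded spectral subspace. We have also not estimated the remainder in (1.3).

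## Appendix. Proof of Lemma 4.1

The notation here is local. Put $h=\lambda^{-1/2}$, which we may assume small. By the spectral theorem, it suffices to construct a subspace of $\mathcal D$ of dimension at least $W((1+\delta)\lambda)-W(\lambda)-Ch^{-2}$ on which the form
$$\mathcal B(e)=\operatorname{Re}\big((-h^2\Delta-1)e,\,(-h^2\Delta-1-\delta)e\big)$$
is negative definite. We divide the frequency shell $1<|\xi|^2<1+\delta$ into six regions, each lying between two graphs. On each region the count reduces to a first-order ordinary differential equation.

**Weights and multipliers.** Place $B$ in a fixed cubic torus $\mathbb T$. On $\mathbb T$ put
$$\rho=(1+d/h)^{-2},\qquad\|f\|_\pm=\|\rho^{\pm1/2}f\|_{L^2(\mathbb T)},$$
so that $\int\rho\lesssim h$. Choose $\theta\in C_c^\infty(B)$ with $0\le\theta\le1$ and $|\partial^\alpha\theta|\lesssim h^{-|\alpha|}$, and with $\theta=1$ on $B\cap\{d\ge h\}$.

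With $D=-i\nabla$, we identify a symbol $p(\xi)$ with the multiplier $p(hD)$. We use symbols that have all derivatives in $L^2(\mathbb R^3)$, and symbols in $C_c^\infty(\mathbb R^2)$ that depend only on $\xi'=(\xi_1,\xi_2)$. Their convolution kernels have bounded moments at scale $h$. We also have
$$\frac{\rho(x)}{\rho(y)}\le\Big(1+\frac{|x-y|}h\Big)^2,\qquad|\theta(x)-\theta(y)|\lesssim\Big(1+\frac{|x-y|}h\Big)^2\sqrt{\rho(x)\rho(y)}.$$
The second bound holds because $\theta(x)\neq\theta(y)$ forces $d(x),d(y)\le h+|x-y|$. Young's inequality now gives, uniformly in $h$,
$$\|pf\|_\pm\lesssim\|f\|_\pm,\qquad\|[p,\theta]f\|_-+\|\theta(1-\theta)f\|_-+\|h(\nabla\theta)f\|_-\lesssim\|f\|_+.\tag{A.1}$$

**Lemma A.1.** *Let $\omega,\kappa^{1/2}\in C_c^\infty(\mathbb R^2)$ be real, with $\kappa$ supported in $|\xi'|<1$. Put $\ell=\xi_3-\omega(\xi')$ and $Q=\kappa^{1/2}\theta\kappa^{1/2}$. For each $\Lambda>0$ there is a space of pairs $(g,z)$ of functions on $\mathbb T$, of dimension at least $(2\pi h)^{-3}|B|\int\kappa-C_\Lambda h^{-2}$, such that*
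$$\ell(g+z)=Qg,\qquad\operatorname{Re}(Qg,z)\ge\Lambda(\|g\|_+^2+\|z\|_+^2).\tag{A.2}$$

*Proof.* Work with functions whose transverse frequencies satisfy $|\xi'|\le1$. These are periodic functions of $x_3$ with values in a space of dimension $n\lesssim h^{-2}$. Let $\Gamma$ be the compression of $\Lambda\rho$ to these functions. For $0\le s\le1$ put
$$S_s=\ell-sQ+(2s-1)\Gamma=hD_3-\mathcal W_s(x_3),$$
where $\mathcal W_s$ is a Hermitian $n\times n$ matrix function.

The monodromy of $S_sy=0$ is unitary, with determinant $\exp(ih^{-1}\int\operatorname{tr}\mathcal W_s\,dx_3)$. Choose its eigenphases $\varphi_1,\dots,\varphi_n$ continuously in $s$. If $L$ is the period, the eigenvalues of $S_s$ are $(h/L)(2\pi m-\varphi_i)$ with $m\in\mathbb Z$. The net number of eigenvalues that become negative as $s$ goes from $0$ to $1$ is therefore
$$\frac1{2\pi h}\int\operatorname{tr}(Q-2\Gamma)\,dx_3+O(n)=\frac{|B|}{(2\pi h)^3}\int\kappa+O_\Lambda(h^{-2}).\tag{A.3}$$
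Here we used $\int\theta=|B|+O(h)$ and $\int\rho\lesssim h$, and we replaced a Riemann sum of $\kappa$ by its integral.

Let $\mathcal H_-$ be the negative spectral subspace of $S_1$, and $\mathcal H_+$ the nonnegative spectral subspace of $S_0$. The spectral flow (A.3) is the Fredholm index of the addition map $\mathcal H_-\oplus\mathcal H_+\to L^2$; see [3]. Indeed, for $S_s$ in place of $S_1$, this index vanishes at $s=0$ and changes only when an eigenvalue crosses zero.

Now take $g\in\mathcal H_-$ and $z\in\mathcal H_+$ in the operator domain $H^1$. The map $(g,z)\mapsto(S_1+i)g+(S_0+i)z$ has the same index. So does its compact perturbation $(g,z)\mapsto(\ell-Q)g+\ell z$. The kernel of the latter thus has at least the dimension (A.3). On this kernel,
$$-\operatorname{Re}(Qg,z)=((\ell-Q)g,g)-(\ell z,z)\le-(\Gamma g,g)-(\Gamma z,z).\qquad∎$$

**Division of the shell.** Choose smooth real functions $\phi_1,\dots,\phi_6$ on the unit sphere with $\sum\phi_j^2=1$. We take each to be supported in one of the caps $\{\pm\xi_i>\frac12\}$. When discussing the $j$th cap we use coordinates in which it is $\{\xi_3>\frac12\}$.

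For $\xi_3>0$ and $|\xi'|^2<1+\delta$, define $q_j(\xi)$ as a function of $\xi'$ alone by requiring that $q_j(\xi)=\delta\phi_j(\xi/|\xi|)^2$ when $|\xi|^2=1+\delta$. Put $q_j=0$ elsewhere. Fix a thin shell $\mathcal O$ about the unit sphere, and then take $\delta_0$ small. On $\mathcal O$ the $q_j$ are smooth and $q=\sum q_j$ is positive. Set
$$a_0=|\xi|^2-1,\qquad a_j=a_{j-1}-q_j .$$
The $a_j$ are $O(\delta)$-close to $a_0$ in $C^1(\mathcal O)$. Since $a_6$ vanishes where $|\xi|^2=1+\delta$, it is a smooth positive multiple of $|\xi|^2-1-\delta$ on $\mathcal O$. The sets $\mathcal O\cap\{a_j<0<a_{j-1}\}$ partition the shell $1<|\xi|^2<1+\delta$, up to null sets.

The support of $q_j$ lies over $|\xi'|<0.9$. On $\mathcal O_j=\mathcal O\cap\{|\xi'|<0.9,\ \xi_3>0\}$ the implicit function theorem gives
$$a_{j-1}=c\,\ell,\qquad a_j=c'(\ell-\kappa),\qquad\ell=\xi_3-\omega(\xi'),$$
with $c,c'$ smooth and positive. Since $q_j$ does not depend on $\xi_3$ there, $\kappa(\xi')=bq_j$ with $b(\xi')$ smooth and positive. In particular $\kappa^{1/2}$ is smooth, and $\int\kappa$ is the volume of the $j$th set of the partition. We extend $\omega$ to a function in $C_c^\infty(\mathbb R^2)$. All these symbols depend smoothly on $\delta\in[\delta_0,2\delta_0]$, so the constants below are uniform in $\delta$.

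**The test fields.** Take two copies of the space of Lemma A.1 for each cap. Their direct sum has dimension at least $W((1+\delta)\lambda)-W(\lambda)-C_\Lambda h^{-2}$. For an element of this sum, let $\mathcal N^2$ be the sum of $\|g\|_+^2+\|z\|_+^2$ over its twelve components.

We call a field $r$ a *remainder* if $\|r\|_-\lesssim\mathcal N$, with a constant independent of $h$ and $\Lambda$. All the other fields below satisfy $\|\cdot\|_+\lesssim\mathcal N$. So every inner product involving a remainder is $O(\mathcal N^2)$.

Consider one component, and put $\tilde g=\theta g$ and $\tilde z=\theta z$. By (A.1) and (A.2), the field $r=\ell(\tilde g+\tilde z)-\kappa\tilde g$ is a remainder, and
$$(\kappa\tilde g,\tilde z)=(Qg,z)+O(\mathcal N^2).$$
Choose $\psi\in C_c^\infty(\mathcal O_j)$ with $0\le\psi\le1$, equal to one near $\{0\le\ell\le\kappa,\ \xi'\in\operatorname{supp}\kappa\}$. Where $(1-\psi^2)\kappa\neq0$, the Fourier coefficients satisfy $\tilde z=(\kappa/\ell-1)\tilde g+r/\ell$, and $\kappa/\ell\le1$. The symbol $(1-\psi^2)\kappa/\ell$ has all derivatives in $L^2$. Therefore
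$$\operatorname{Re}(\psi^2\kappa\tilde g,\tilde z)\ge\operatorname{Re}(Qg,z)-C\mathcal N^2.\tag{A.4}$$

Let $p=\psi\,(bcc')^{1/2}$, and let $n_1(\xi),n_2(\xi)$ be a smooth real orthonormal basis of $\xi^\perp$ on $\mathcal O_j$. Using the two copies for the $j$th cap, define divergence-free fields $g_j$ and $u_j$ by
$$g_j=\sum_{i=1}^2n_i\,\frac p{c'}\,\tilde g^{(i)},\qquad u_j-g_j=\sum_{i=1}^2n_i\,\frac pc\,\tilde z^{(i)} .$$
Then $r_j:=a_{j-1}u_j-q_jg_j=\sum_in_i\,p\,r^{(i)}$ is a remainder. Since $q_jp^2/(cc')=\psi^2\kappa$, (A.2) and (A.4) give
$$\sum_j\operatorname{Re}(q_jg_j,u_j-g_j)\ge(\Lambda-C)\mathcal N^2.\tag{A.5}$$

We now combine the six caps. Put $u=\sum_ju_j$ and $f_i=g_i+\sum_{j>i}u_j$. We work at a fixed frequency and write $\langle x,y\rangle=\operatorname{Re}x\cdot\bar y$. The sign $\equiv$ means equality modulo terms containing a factor $r_j$. We have $q_ig_i\equiv a_{i-1}u_i$ and $q_i(u_i-g_i)\equiv-a_iu_i$. It follows that $a_0u\equiv\sum_iq_if_i$, and that
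$$\sum_iq_i\langle f_i,u-f_i\rangle-\sum_iq_i\langle g_i,u_i-g_i\rangle\equiv\sum_{j<m}\Big(a_{m-1}-a_j+\sum_{j<i<m}q_i\Big)\langle u_j,u_m\rangle=0 .$$
Since $a_6=a_0-q$, the Cauchy–Schwarz inequality gives
$$\frac{a_0a_6}q|u|^2\equiv\frac1q\Big|\sum_iq_if_i\Big|^2-\sum_iq_i\langle f_i,u\rangle\le-\sum_iq_i\langle f_i,u-f_i\rangle .$$
Define $v=\big(a_6/(q(|\xi|^2-1-\delta))\big)^{1/2}u$. Summing over frequencies and using (A.5), we obtain $\mathcal B(v)\le-(\Lambda-C)\mathcal N^2$ on $\mathbb T$.

It remains to localize $v$ in $B$. Write $v=h\operatorname{curl}y$ with $y=i|\xi|^{-2}\xi\times v$, and put
$$e=h\operatorname{curl}(\theta y)\in\mathcal D .$$
The field $y$ is a sum of terms $p'\theta f$, where $p'\in C_c^\infty(\mathcal O)$ and $\|f\|_+\le\mathcal N$. We have
$$(1-\theta)p'\theta=(1-\theta)\theta p'+(1-\theta)[p',\theta],$$
and all derivatives of $\theta$ are supported in $\{d\le h\}$. So (A.1) shows that $(h\partial)^\alpha(e-v)$ is a remainder for $|\alpha|\le2$. Hence
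$$\mathcal B(e)\le-(\Lambda-C)\mathcal N^2,$$
with $C$ independent of $\Lambda$ and $h$. Take $\Lambda=C+1$. Then $\mathcal B(e)<0$ for every nonzero element of the direct sum. The linear map to $e$ is therefore injective, and its range is the required subspace. ∎
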